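# A short proof of the double orthodontia formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Setiabrata and St. Dizier extended Magyar's orthodontia formula to double Grothendieck polynomials. We derive their theorem directly from the defining recurrence, using one lemma: two adjacent empty rows of a diagram make its orthodontia polynomial symmetric in the corresponding variables. The only outside input is the braid relation for Demazure operators. An independent final section gives a short, tableau-free proof of their Lascoux positivity theorem, valid for all diagrams.

## 1. Introduction

Magyar [M] showed that a Schubert polynomial can be built from $1$ by Demazure operators and multiplications by $x_1\cdots x_k$, following an "orthodontia" algorithm on the Rothe diagram. Mészáros, Setiabrata and St. Dizier [MSS] extended this to Grothendieck polynomials. Setiabrata and St. Dizier [SS] then defined a double orthodontia polynomial $\mathscr G_D(\mathbf x;\mathbf y)$, recalled in Section 2. Their main theorem is the following.

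**Theorem 1** ([SS, Theorem 1.1]). *For every $w\in S_n$, the double Grothendieck polynomial $\mathfrak G_w(\mathbf x;\mathbf y)$ equals $\mathscr G_{D(w)}(\mathbf x;\mathbf y)$.*

The only earlier proof known to me is that of [SS], which refines the method of [MSS]. It has four ingredients:

1. a sorting map $w\mapsto w_{\rm sort}$ and a specially constructed partial order on $S_n$;
2. a factorization of $\mathfrak G_w$ through $\mathfrak G_{w_{\rm sort}}$, proved by a bijection of pipe dreams;
3. a six-part structure theorem for the orthodontic sequences of sorted permutations;
4. two lemmas converting strings of Demazure-type operators into strings of divided differences.

**What is new.** We prove Theorem 1 in full without any of these ingredients. The proof, in Section 3, is a descending induction on the length of $w$. At a suitably chosen ascent, one step of the recurrence defining $\mathfrak G_w$ either is exactly one orthodontic step or acts trivially on the orthodontia polynomial that remains to be computed.

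The idea of comparing $D(w)$ with $D(ws_a)$ at a first ascent goes back at least to Magyar's treatment of Schubert polynomials. The new points are the choice of ascent and Lemma 2.

Section 4 reproves the second theorem of [SS], on Lascoux positivity. It is not needed for Theorem 1.

## 2. Definitions

Write $[k]=\{1,\dots,k\}$, with $[0]=\emptyset$, and put $x\oplus y=x+y-xy$.

### Operators

We work with rational functions in $x_1,\dots,x_n$ and $y_j$ $(j\in\mathbb Z)$. The transposition $s_i$ exchanges $x_i$ and $x_{i+1}$. Put
$$
\partial_i f=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\bar\partial_i f=\partial_i\big((1-x_{i+1})f\big),\qquad
\bar\pi_{i,j}f=\bar\partial_i\big((x_i\oplus y_j)f\big).
$$
The double Grothendieck polynomials are defined by
$$
\mathfrak G_{w_0}=\prod_{r+c\le n}(x_r\oplus y_c),\qquad
\mathfrak G_w=\bar\partial_a\mathfrak G_{ws_a}\quad\text{if } w(a)<w(a+1).
$$
Here $w_0$ is the longest permutation, and $ws_a$ is $w$ with the entries in positions $a$ and $a+1$ exchanged.

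Fix $j$ and set $z_r=\dfrac{x_r\oplus y_j}{1-x_r}=y_j+\dfrac{x_r}{1-x_r}$. Since $x_i-x_{i+1}=(1-x_i)(1-x_{i+1})(z_i-z_{i+1})$, we have
$$
\bar\pi_{i,j}f=\frac{z_if-z_{i+1}\,s_if}{z_i-z_{i+1}}. \tag{1}
$$
So for fixed $j$ the $\bar\pi_{i,j}$ are the classical Demazure operators in the variables $z_r$. They have the usual properties:

* **(P1)** $\bar\pi_{i,j}f$ is $s_i$-invariant, and $\bar\pi_{i,j}$ commutes with $s_a$ when $|a-i|\ge2$.
* **(P2)** If $g$ is $s_i$-invariant, then $\bar\pi_{i,j}g=g$ and $\bar\pi_{i,j}(gf)=g\,\bar\pi_{i,j}f$.
* **(P3)** $\bar\pi_{i,j}\,\bar\pi_{i+1,j}\,\bar\pi_{i,j}=\bar\pi_{i+1,j}\,\bar\pi_{i,j}\,\bar\pi_{i+1,j}$.

The first two are immediate from (1), and the third is the classical braid relation [Mac, Chapter II]. It extends from polynomials to rational functions by (P2), because every rational function can be written with a symmetric denominator.

### Orthodontia

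A *diagram* is a set $D\subseteq[n]\times[m]$ of boxes (row, column). Its columns are the sets $D_c=\{r:(r,c)\in D\}$. The diagram $s_iD$ is obtained by exchanging rows $i$ and $i+1$. The *Rothe diagram* of $w$ is
$$
D(w)=\{(r,c): r<w^{-1}(c),\ c<w(r)\}=\{(r,w(t)): r<t,\ w(r)>w(t)\}.
$$

A column is *standard* if it equals $[k]$ for some $k\ge0$. Any other column $C$ has a *missing tooth*, that is, an index $i\geq 1$ with $i\notin C$ and $i+1\in C$. Let $D_-$ be $D$ with its standard columns emptied, and put
$$
\Omega_D=\prod_{(r,c)\in D\setminus D_-}(x_r\oplus y_c).
$$
If $D_-\neq\emptyset$, the *step data* $(c,i,j)$ of $D$ are as follows:

* $c$ is the index of the leftmost nonstandard column;
* $i$ is the smallest missing tooth of $D_c$;
* $j=c-\#\{r\in[i]: r\notin D_c\}$.

Define
$$
\mathscr G_D=\begin{cases}\Omega_D&\text{if }D_-=\emptyset,\\[2pt]
\Omega_D\cdot\bar\pi_{i,j}\,\mathscr G_{s_iD_-}&\text{otherwise.}\end{cases}\tag{2}
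$$
The recursion terminates for every diagram. Each step raises a box of the leftmost nonstandard column until that column is standard, and an emptied column is never refilled. We record two immediate facts.

* **(O1)** Emptying a standard column $D_c=[k]$ divides $\mathscr G_D$ by $\prod_{r\in[k]}(x_r\oplus y_c)$. In particular, $\mathscr G_D=\Omega_D\,\mathscr G_{D_-}$.
* **(O2)** A nonempty standard column of $s_iD_-$ must equal $[i]$, since $s_i$ fixes every other standard column.

Put $\bar\omega_k^M=\prod_{r\in[k],\,c\in M}(x_r\oplus y_c)$. By (O2), unwinding (2) gives
$$
\mathscr G_D=\bar\omega_1^{K_1}\cdots\bar\omega_n^{K_n}\,
\bar\pi_{i_1,j_1}\Big(\bar\omega_{i_1}^{M_1}\,\bar\pi_{i_2,j_2}\big(\bar\omega_{i_2}^{M_2}\cdots\bar\pi_{i_\ell,j_\ell}(\bar\omega_{i_\ell}^{M_\ell})\cdots\big)\Big).
$$
Here $K_k=\{c:D_c=[k]\}$, the pair $(i_t,j_t)$ comes from the $t$-th step, and $M_t$ is the set of columns that become standard at that step. This is exactly the definition of $\mathscr G_D$ in [SS].

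## 3. Proof of Theorem 1

**Lemma 2.** *If rows $a$ and $a+1$ of a diagram $D$ are empty, then $\mathscr G_D$ is $s_a$-invariant.*

*Proof.* We induct on the number of steps in (2), for all $a$ at once. The factor $\Omega_D$ involves neither $x_a$ nor $x_{a+1}$, so we may assume $D=D_-\ne\emptyset$. Then $\mathscr G_D=\bar\pi_{i,j}\mathscr G_{s_iD}$, where $(c,i,j)$ are the step data. Row $i+1$ is nonempty, so either $|i-a|\ge2$ or $i=a+1$.

If $|i-a|\ge 2$, then rows $a$ and $a+1$ of $s_iD$ are still empty. The claim follows by induction and (P1).

Suppose $i=a+1$. Row $a$ of $s_{a+1}D$ is empty, so by (O2) this diagram has no nonempty standard column. The smallest missing tooth of its column $c$ is $a$. Hence
$$
\mathscr G_D=\bar\pi_{a+1,j}\,\bar\pi_{a,j+1}f,\qquad\text{where } f=\mathscr G_{s_as_{a+1}D}.
$$
Rows $a+1$ and $a+2$ of $s_as_{a+1}D$ are empty, so $f$ is $s_{a+1}$-invariant by induction. The same is then true of
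$$
g=\frac{x_a\oplus y_{j+1}}{x_a\oplus y_j}\,f,
$$
and $\bar\pi_{a,j+1}f=\bar\pi_{a,j}\,g$ by definition. By (P2) and (P3),
$$
\mathscr G_D=\bar\pi_{a+1,j}\,\bar\pi_{a,j}\,g
=\bar\pi_{a+1,j}\,\bar\pi_{a,j}\,\bar\pi_{a+1,j}\,g
=\bar\pi_{a,j}\,\bar\pi_{a+1,j}\,\bar\pi_{a,j}\,g .
$$
This is $s_a$-invariant by (P1). ∎

**Proof of Theorem 1.** We use descending induction on the length of $w$. All columns of $D(w_0)=\{(r,c):r+c\le n\}$ are standard, so the theorem holds for $w_0$. Let $w\ne w_0$, and write $D=D(w)$ and $E=D_-$.

*Step 1: apply the recurrence.* Call $a\in[n-1]$ *admissible* if $b=w(a)$ is the smallest of $w(1),\dots,w(a+1)$. For such an $a$, the two descriptions of the Rothe diagram give
$$
D_b=[a-1],\qquad D(ws_a)=s_aD\cup\{(a,b)\}.
$$
Since $w(a)<w(a+1)$, every column of $D$ containing $a$ also contains $a+1$. So no column equals $[a]$. Hence $s_a$ fixes every standard column of $D$, and it fixes $\Omega_D$.

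Thus $D(ws_a)$ consists of $s_aE$ together with the standard columns of $D$, with column $b$ lengthened from $[a-1]$ to $[a]$. By induction, (O1) and (P2),
$$
\mathfrak G_w=\bar\partial_a\,\mathscr G_{D(ws_a)}
=\bar\partial_a\big((x_a\oplus y_b)\,\Omega_D\,\mathscr G_{s_aE}\big)
=\Omega_D\cdot\bar\pi_{a,b}\,\mathscr G_{s_aE}.
$$
As $\mathscr G_D=\Omega_D\,\mathscr G_E$, it suffices to find one admissible $a$ with
$$
\bar\pi_{a,b}\,\mathscr G_{s_aE}=\mathscr G_E. \tag{3}
$$

*Step 2: choose $a$.* If $E=\emptyset$, take the first ascent of $w$. It is admissible, and (3) reads $\bar\pi_{a,b}1=1$.

Otherwise let $(c,i,j)$ be the step data of $D$, which are also those of $E$. Since $i+1\in D_c$, we have $w(i+1)>c$ and $w^{-1}(c)>i+1$. Therefore
$$
\text{for } r\in[i]:\qquad r\notin D_c\iff w(r)<c. \tag{4}
$$
**Let $b=w(a)$ be the smallest of $w(1),\dots,w(i)$.** Then $b\le w(i)<c<w(i+1)$, so $a$ is admissible.

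*Case $a<i$.* By (4), $a\notin D_c$. Since $i$ is the smallest missing tooth, also $a+1\notin D_c$. By (4) again, $w(a)$ and $w(a+1)$ are both less than $c$. So the boxes of $D$ in rows $a$ and $a+1$ lie to the left of column $c$, where all columns are standard. These two rows of $E$ are therefore empty. Hence $s_aE=E$, and (3) follows from Lemma 2 and (P2).

*Case $a=i$.* Every value $v$ with $b<v<c$ occurs among $w(1),\dots,w(i)$. Otherwise $w^{-1}(v)>i+1$ and $w(i)<v<w(i+1)$, so $D_v$ would contain $i+1$ but not $i$, contradicting the minimality of $c$. The values less than $c$ among $w(1),\dots,w(i)$ are thus exactly $b,b+1,\dots,c-1$. By (4), $j=c-(c-b)=b$. So $(a,b)=(i,j)$, and (3) is the definition (2) of $\mathscr G_E$. ∎

**Example.** For $w=1243$ the induction passes through $1243\to2143\to2413\to4213$, at which point $E=\emptyset$. The first move has $a<i$ and leaves $E$ unchanged. The other two have $a=i$, with $(a,b)=(2,1)$ and $(1,2)$. Accordingly,
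$$
\mathfrak G_{1243}=\bar\pi_{2,1}\bar\pi_{1,2}(x_1\oplus y_3)=1-\prod_{r=1}^3(1-x_r)(1-y_r).
$$

**Remark.** The proof identifies each orthodontic index $j_t$ with an entry $b$ of a permutation. So for Rothe diagrams no $y_j$ with $j\le0$ occurs in the formula, as [SS] also asserts.

## 4. Lascoux positivity

Define $\mathscr S_D$ by the recursion (2), with $\oplus$ replaced by $+$ and $\bar\partial_i$ replaced by $\partial_i$. For $D\subseteq[n]\times[m]$ put
$$
R_D=(x_1\cdots x_n)^m\,\mathscr S_D(x_n^{-1},\dots,x_1^{-1};-1,\dots,-1).
$$

**Theorem 3.** *For every diagram $D$, the polynomial $\mathscr S_D$ is the lowest-degree part of $\mathscr G_D$, and $R_D$ is a graded nonnegative sum of Lascoux polynomials.*

For diagrams whose columns are ordered by inclusion this is [SS, Theorem 1.2], proved there using a tableau rule of Orelowitz and Yu [OY]. The extension to %-avoiding diagrams and Proposition 4 below are Conjectures 1.4 and 1.5 of [SS]. St. Dizier, Setiabrata and Yu [SSY] have since announced a multiplication theorem of this kind and the resulting positivity, using Lascoux's punched tableaux. We claim no priority for the statements. Our contribution is a short proof that uses only operators.

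### Standard facts

Let $\bar\pi_kf=\bar\partial_k(x_kf)$. This is the operator (1) with $z_r=x_r/(1-x_r)$. Products along reduced words define operators $\bar\pi_v$ for $v\in S_n$, and
$$
\bar\pi_v\bar\pi_k=\begin{cases}\bar\pi_{vs_k}&\text{if }v(k)<v(k+1),\\ \bar\pi_v&\text{otherwise.}\end{cases}
$$
The *Lascoux polynomials* $\mathfrak L_\alpha$ are the polynomials $\bar\pi_vx^\lambda$, where $\lambda\in\mathbb N^n$ is weakly decreasing and $\alpha$ is its rearrangement by $v$. Their lowest-degree parts are the key polynomials, which have degree $|\alpha|$ and are linearly independent [RS].

Let $P_d$ be the set of finite sums
$$
\sum_{|\alpha|\ge d}(-1)^{|\alpha|-d}c_\alpha\mathfrak L_\alpha,\qquad c_\alpha\in\mathbb N .
$$
A polynomial of lowest degree $d$ is *graded nonnegative* if it lies in $P_d$.

Each $\bar\pi_k$ sends a Lascoux polynomial to a Lascoux polynomial with the same $|\alpha|$, so it preserves $P_d$. Terms with the same $|\alpha|$ have the same sign and cannot cancel. Hence $\bar\pi_k$ sends a nonzero element of $P_d$ to a nonzero element with the same lowest degree.

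For $S\subseteq[n]$, let $e_S$ be its indicator vector, and put
$$
\varphi_S=\prod_{r\in S}x_r\prod_{r\notin S}(1-x_r)=\prod_{r\in S}z_r\cdot\prod_{r=1}^n(1-x_r).
$$

**Proposition 4.** *For $0\le i\le n$ we have $\varphi_{[i]}P_d\subseteq P_{d+i}$.*

*Proof.* It suffices to show that $\varphi_{[i]}\,\bar\pi_ux^\lambda\in P_{|\lambda|+i}$ for all $u\in S_n$ and all weakly decreasing $\lambda$.

*Step 1: move $\varphi_{[i]}$ to the right.* This step is essentially the minuscule case of the commutation formula of Pittie and Ram [PR, Theorem 4.2]. We prove what we need directly.

Formula (1) gives $z_k\,\bar\pi_kf=\bar\pi_k(z_{k+1}f)+z_kf$ and $\bar\pi_k(z_{k+1})=0$. Regarding $\varphi_S$ as a multiplication operator, we obtain:

* (a) If $s_kS=S$, then $\varphi_S\bar\pi_k=\bar\pi_k\varphi_S$.
* (b) If $k\in S$ and $k+1\notin S$, then $\varphi_S\bar\pi_k=\bar\pi_k\varphi_{s_kS}+\varphi_S$.
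* (c) If $k\notin S$ and $k+1\in S$, then $\bar\pi_k\varphi_S$ kills every $s_k$-invariant polynomial.

Call the operator $\bar\pi_v\varphi_S$ *good* if $v(S)=[i]$. Compose a good operator on the right with $\bar\pi_k$.

* In case (a), the result is $\bar\pi_v\varphi_S$ or $\bar\pi_{vs_k}\varphi_S$, and both are good.
* In case (b), $v(k)\le i<v(k+1)$. The result is $\bar\pi_{vs_k}\varphi_{s_kS}+\bar\pi_v\varphi_S$, a sum of two good operators.
* In case (c), $v(k)>i\ge v(k+1)$, so $\bar\pi_v=\bar\pi_v\bar\pi_k$. Thus $\bar\pi_v\varphi_S$ kills every $s_k$-invariant polynomial, and the result is $0$.

Since $\varphi_{[i]}$ is good, $\varphi_{[i]}\bar\pi_u$ is a sum of good operators.

*Step 2: apply a good operator to $x^\lambda$.* Suppose $\bar\pi_v\varphi_S$ is good and does not kill $x^\lambda$. By case (c), $\lambda_k>\lambda_{k+1}$ whenever $k\notin S$ and $k+1\in S$. So $\mu=\lambda+e_S$ is weakly decreasing. With $T=[n]\setminus S$, it remains to show that
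$$
\varphi_Sx^\lambda=x^\mu\prod_{r\in T}(1-x_r)
$$
lies in $P_{|\mu|}$.

Call a maximal interval on which $\mu$ is constant a *block*. If $k\in S$ and $k+1\in T$, then $\mu_k>\mu_{k+1}$. So each nonempty intersection of $T$ with a block is an initial segment $\{p,\dots,q\}$ of that block. From $\bar\pi_k(1-x_k)=(1-x_k)(1-x_{k+1})$ we get
$$
(1-x_p)\cdots(1-x_q)=\bar\pi_{q-1}\cdots\bar\pi_p\,(1-x_p).
$$
These operators commute with multiplication by $x^\mu$ and by the variables of other blocks.

Let $T_0$ be the set of elements of $T$ that begin a block. Then $\varphi_Sx^\lambda$ is obtained by applying operators $\bar\pi_k$ to
$$
x^\mu\prod_{p\in T_0}(1-x_p)=\sum_{U\subseteq T_0}(-1)^{|U|}x^{\mu+e_U}.
$$
Each $\mu+e_U$ is weakly decreasing, so each monomial here is a Lascoux polynomial. The sum therefore lies in $P_{|\mu|}$, and so does $\varphi_Sx^\lambda$. ∎

**Proof of Theorem 3.** We use the reduction in [SS, Section 4]. Let $\rho$ be the substitution $x_r\mapsto x_{n+1-r}^{-1}$. Clearing denominators gives
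$$
\rho\big(\partial_i((x_i-1)f)\big)=\bar\pi_{n-i}(\rho f),\qquad
x_1\cdots x_n\cdot\rho\big((x_1-1)\cdots(x_k-1)\big)=\varphi_{[n-k]}.
$$
In the recursion for $\mathscr S_D(\mathbf x;-\mathbf 1)$, each of the $m$ columns contributes exactly one factor $(x_1-1)\cdots(x_k-1)$, where $k=|D_c|\ge0$. The symmetric polynomial $x_1\cdots x_n$ commutes with every $\bar\pi_k$. So $R_D$ is obtained from $1$ by operators $\bar\pi_k$ and one multiplication by $\varphi_{[n-|D_c|]}$ for each $c\in[m]$.

By Proposition 4 and the facts preceding it, $R_D$ lies in $P_{mn-|D|}$ and is nonzero of lowest degree $mn-|D|$. In particular $\mathscr S_D\neq0$. By (2), $\mathscr S_D$ is homogeneous of degree $|D|$, and $\mathscr G_D-\mathscr S_D$ has only terms of higher degree. Hence $\mathscr S_D$ is the lowest-degree part of $\mathscr G_D$. ∎

The double Schubert polynomial $\mathfrak S_w(\mathbf x;\mathbf y)$ is the lowest-degree part of $\mathfrak G_w(\mathbf x;-\mathbf y)$. Theorems 1 and 3 therefore give $\mathfrak S_w(\mathbf x;-\mathbf y)=\mathscr S_{D(w)}(\mathbf x;\mathbf y)$. They also show that $(x_1\cdots x_n)^n\,\mathfrak S_w(x_n^{-1},\dots,x_1^{-1};1,\dots,1)$ is a graded nonnegative sum of Lascoux polynomials for every $w\in S_n$.
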